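\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\var}{\varepsilon}
\allowdisplaybreaks[4]

\title[Non-conservative two-fluid model in the plane]{The non-conservative compressible two-fluid system with common pressure in the plane: Global existence and stabilization by inhomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-conservative two-fluid model; two dimensions; global existence; non-constant equilibria; Stokes paradox.}

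\begin{document}
\begin{abstract}
We study the viscous compressible two-fluid model with two velocities and a common pressure in $\R^2$, without capillarity and without interphase drag. The existing theory of global smooth solutions to the Cauchy problem needs $d\ge3$. It uses the time integrability of the velocities, and in the plane these decay only like $1/t$. We prove that in the plane every smooth, localized, non-constant rest state containing both phases everywhere is stable up to translations, whatever its amplitude. The perturbed solution is global, and its volume fraction converges in a moving frame. The stabilizing effect comes from the inhomogeneity itself: it resists the slip between the phases, and a form of the Stokes paradox makes the local slip integrable in time. We also show that the inhomogeneity drifts like $\log t$, with an explicit coefficient, and that the total momentum is eventually shared between the phases in a ratio independent of the profile.
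\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
Averaged models of two-phase flow describe the phases as interpenetrating continua, each with its own density and velocity. We consider the basic viscous model of this kind in $\R^2$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t(\alpha^\pm\rho^\pm)+\dive(\alpha^\pm\rho^\pm u^\pm)=0,\\
&\partial_t(\alpha^\pm\rho^\pm u^\pm)+\dive(\alpha^\pm\rho^\pm u^\pm\otimes u^\pm)+\alpha^\pm\nabla P=\dive(\alpha^\pm\tau^\pm),\\
&\alpha^++\alpha^-=1,\qquad P=P^+(\rho^+)=P^-(\rho^-).
\end{aligned}\right.
\end{equation}
Here $\alpha^\pm$, $\rho^\pm$ and $u^\pm$ are the volume fractions, densities and velocities. The pressure laws are smooth with $(P^\pm)'>0$, and $\tau^\pm=\tau^\pm(u^\pm)$, where
\[
\tau^\pm(v)=\mu^\pm(\nabla v+\nabla v^{\top})+\lambda^\pm\dive v\,\mathrm{Id},\qquad \mu^\pm>0,\quad \mu^\pm+\lambda^\pm\ge0 .
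\]
We fix $\bar\alpha^+=\bar\alpha\in(0,1)$, $\bar\alpha^-=1-\bar\alpha$ and $\bar\rho^\pm>0$ with $P^\pm(\bar\rho^\pm)=\bar P$, and prescribe
\begin{equation}\label{data}
(\alpha^+,P,u^+,u^-)|_{t=0}=(\alpha_0,P_0,u_0^+,u_0^-)\to(\bar\alpha,\bar P,0,0)\quad\text{as }|x|\to\infty .
\end{equation}
The system has infinitely many rest states: $(\alpha_*(x),\bar P,0,0)$ is a stationary solution for every profile $\alpha_*$.

Most global results concern variants of \eqref{sys} with an additional stabilizing term. With capillary forces, Bresch--Desjardins--Ghidaglia--Grenier \cite{BDGG} constructed weak solutions, and Cui--Wang--Yao--Zhu \cite{CWYZ} obtained decay rates for small classical solutions. Recently Wu--Wu--Zhang \cite{WWZ} obtained small global solutions of the capillary model in both two and three dimensions. With a decreasing capillary pressure in place of the relation $P^+=P^-$, small global solutions are due to Evje--Wang--Wen \cite{EWW}, and to He--Li--Wu--Zhang \cite{HLWZ} in critical spaces for all $d\ge2$. In these models the extra term damps the volume fraction.

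Without such a term the volume fraction is not damped. Bresch--Huang--Li \cite{BHL} treated weak solutions in one dimension. Wu--Yao--Zhang \cite{WYZ} proved global existence for \eqref{sys} in $\R^3$ for perturbations of a constant state that are small in $L^1\cap H^3$. Shou--Wu--Yao--Zhang \cite{SWYZ}, whose paper is our starting point, replaced this by smallness in $\dot B^{d/2-2}_{2,1}\cap\dot B^{d/2+1}_{2,1}$ for $d\ge3$. Further three-dimensional results are surveyed in \cite{HLWZ,WWZ}. Non-constant rest states were considered by Vasseur--Zatorska \cite{VZ}, for a model with one velocity and on finite time intervals.

The approach of \cite{SWYZ} rests on the bound
\begin{equation}\label{L1Linf}
\int_0^\infty\|u^\pm(t)\|_{L^\infty}\,dt<\infty .
\end{equation}
In the plane a flow with non-zero momentum decays no faster than $1/t$, so \eqref{L1Linf} fails even for Schwartz data. To our knowledge, global smooth solutions of \eqref{sys}--\eqref{data} in $\R^2$ have not been known for any open set of data. This paper constructs them near every non-constant rest state. The results are as follows.
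\begin{itemize}
\item If the initial volume fraction is not constant, then all smooth localized data of sufficiently small energy generate global classical solutions. The variation of the volume fraction may be large.
\item Although \eqref{L1Linf} fails, the slip $u^+-u^-$ is integrable in time at the location of the inhomogeneity. The profile converges in a frame that follows it.
\item The drift of this frame and the final momentum of each phase are given by explicit formulas which do not involve the profile.
\end{itemize}

\subsection{Main results}
We write $\alpha=\alpha^+$, $u=(u^+,u^-)$ and
\[
a=\alpha-\bar\alpha,\qquad\theta=P-\bar P,\qquad U=(\theta,u^+,u^-),\qquad W=u^+-u^- .
\]
Let $\jp x=(1+|x|^2)^{1/2}$ and $\|\psi\|_{\mathcal H^n}=\|\psi\|_{H^n}+\|\jp x^2\psi\|_{L^2}$. The curve $X(t)$ is the particle path
\[
X'(t)=u^+(t,X(t)),\qquad X(0)=0 .
\]

\begin{theorem}\label{T1}
For each $\delta>0$ there is an integer $n=n(\delta)$ with the following property. Given $M>2$ and $\eta>0$, there is $\var_0>0$ such that, if
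\begin{equation}\label{hyp}
\|(a_0,U_0)\|_{\mathcal H^n}\le M,\qquad \frac1M\le\alpha_0\le1-\frac1M,\qquad\|\alpha_0-\bar\alpha\|_{L^\infty}\ge\frac1M
\end{equation}
and $\|U_0\|_{L^2}\le\var_0$, then \eqref{sys}--\eqref{data} has a unique global classical solution with
\[
(a,U)\in C([0,\infty);H^n),\qquad u\in L^2_{\rm loc}([0,\infty);H^{n+1}).
\]
For all $t\ge0$ it satisfies
\begin{gather}
\|\alpha(t,\cdot+X(t))-\alpha_0\|_{W^{1,\infty}}+\|U(t)\|_{H^4}\le\eta,\qquad\|U(t)\|_{L^2}\le(1+t)^{-\frac12+\delta},\label{stab}\\
\int_0^\infty\big(\|\nabla u(t)\|_{L^\infty}+|W(t,X(t))|\big)\,dt\le\eta .\label{slip}
\end{gather}
Moreover, $\alpha(t,\cdot+X(t))$ converges in $W^{1,\infty}$ as $t\to\infty$ to a non-constant profile $\alpha_\infty$.
\end{theorem}

\begin{remark}
Let $\alpha_*$ take values in $(0,1)$, with $\alpha_*-\bar\alpha\in\mathcal H^n\setminus\{0\}$. A whole $\mathcal H^n$-neighbourhood of the rest state $(\alpha_*,\bar P,0,0)$ satisfies \eqref{hyp} with one value of $M$. Hence every such rest state is stable up to translations. The profile may be arbitrarily close to a constant, and it may come arbitrarily close to $0$ and $1$.
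\end{remark}

To describe the large-time dynamics, set $\nu^\pm=2\mu^\pm+\lambda^\pm$ and
\begin{equation}\label{const}
\bar\nu=\bar\alpha^-\nu^++\bar\alpha^+\nu^-,\qquad\frac1{\hat\mu^\pm}=\frac1{\mu^\pm}+\frac1{\bar\nu},\qquad\hat\mu=\bar\alpha^+\hat\mu^++\bar\alpha^-\hat\mu^- .
\end{equation}
Let $\mathbf M=\int(\alpha_0^+\rho_0^+u_0^++\alpha_0^-\rho_0^-u_0^-)\,dx$ be the total momentum.

\begin{theorem}\label{T2}
The solution of Theorem \ref{T1} satisfies
\begin{equation}\label{laws}
\lim_{t\to\infty}\int_{\R^2}\alpha^\pm\rho^\pm u^\pm\,dx=\frac{\bar\alpha^\pm\hat\mu^\pm}{\hat\mu}\,\mathbf M,\qquad
\lim_{t\to\infty}\frac{X(t)}{\log t}=\frac1{8\pi}\Big(\frac1{\hat\mu}-\frac1{\bar\nu}\Big)\mathbf M .
\end{equation}
\end{theorem}

\begin{remark}
Since $\hat\mu<\bar\nu$, the profile escapes to infinity whenever $\mathbf M\ne0$. So the translation in \eqref{stab} cannot be omitted, and \eqref{L1Linf} is false for these solutions. For the system linearized at a constant state, each phase conserves its own momentum. Theorem \ref{T2} shows that any inhomogeneity, however weak, eventually erases the initial distribution of momentum, provided the energy is small enough in relation to it.
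\end{remark}

\begin{remark}
Theorem \ref{T1} does not cover constant $\alpha_0$. Whether all small data near a constant state give global solutions in $\R^2$ is left open. The threshold $\var_0$ involves a compactness argument and is not explicit. We have made no effort to lower $n$.
\end{remark}

\subsection{Reformulation}
For small $\theta$ the densities $\rho^\pm$ are smooth increasing functions of $\theta$. With $\sum$ denoting the sum over the two phases, put
\begin{gather*}
R^\pm=\alpha^\pm\rho^\pm,\qquad k^\pm=\frac{d\log\rho^\pm}{d\theta}>0,\qquad\kappa=\sum\alpha^\pm k^\pm,\qquad D^\pm=\partial_t+u^\pm\cdot\nabla,\\
\mathcal L^\pm=\mu^\pm\Delta+(\mu^\pm+\lambda^\pm)\nabla\dive,\qquad f^\pm=\tau^\pm(u^\pm)\nabla\log\alpha^\pm .
\end{gather*}
Then \eqref{sys} reads
\begin{gather}
D^\pm\log\alpha^\pm+\dive u^\pm+k^\pm D^\pm\theta=0,\label{eqa}\\
e^\pm:=\rho^\pm D^\pm u^\pm=-\nabla\theta+\mathcal L^\pm u^\pm+f^\pm .\label{equ}
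\end{gather}
Multiplying \eqref{eqa} by $\alpha^\pm$ and summing gives the pressure equation
\begin{equation}\label{eqp}
\sum\alpha^\pm k^\pm D^\pm\theta+\sum\alpha^\pm\dive u^\pm+W\cdot\nabla\alpha=0 .
\end{equation}
A second combination of \eqref{eqa} is a transport equation for $\zeta=\nu^+\log\alpha^+-\nu^-\log\alpha^-$, which is a smooth increasing function of $\alpha$:
\begin{equation}\label{eqz}
\begin{gathered}
\partial_t\zeta+v_*\cdot\nabla\zeta=-\dive(\nu^+u^+-\nu^-u^-)-\nu^+k^+D^+\theta+\nu^-k^-D^-\theta,\\
v_*=u^+-\frac{\nu^-\alpha^+}{\nu^+\alpha^-+\nu^-\alpha^+}\,W .
\end{gathered}
\end{equation}
The field $\nu^+u^+-\nu^-u^-$ is the two-phase effective velocity of \cite{WYZ,SWYZ}.

For any $\alpha$ and $u$ we define four scalars, collectively denoted by $\mathsf d$:
\begin{equation}\label{defd}
\begin{gathered}
\mathsf d^\pm=\mu^\pm\curl u^\pm+\Delta^{-1}\curl f^\pm,\qquad \mathsf d_1=\dive\sum\alpha^\pm u^\pm,\\
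\mathsf d_0=\dive(\nu^+u^+-\nu^-u^-)+\Delta^{-1}\dive(f^+-f^-).
\end{gathered}
\end{equation}
Let $\Q=\nabla\Delta^{-1}\dive$ and $\mathbb P=\mathrm{Id}-\Q$. For a solution, $\mathsf d$ is determined by material derivatives:
\begin{equation}\label{dsol}
\Delta\mathsf d^\pm=\curl e^\pm,\qquad\nabla\mathsf d_0=\Q(e^+-e^-),\qquad\mathsf d_1=-\sum\alpha^\pm k^\pm D^\pm\theta .
\end{equation}

At low frequencies we use a form with constant coefficients. Let $\bar\kappa=\sum\bar\alpha^\pm k^\pm(0)$ and $\vartheta=\bar\kappa^{-1}\sum\alpha^\pm(\rho^\pm/\bar\rho^\pm-1)$. The mass equations and \eqref{equ} give
\begin{equation}\label{cc}
\left\{\begin{aligned}
&\bar\kappa\,\partial_t\vartheta+\dive\sum\bar\alpha^\pm u^\pm=-\dive S_1,\\
&\bar\rho^\pm\partial_tu^\pm+\nabla\vartheta-\mathcal L^\pm u^\pm=f^\pm+h^\pm-\nabla S_2,
\end{aligned}\right.
\end{equation}
where $S_2=\theta-\vartheta$ and
\[
S_1=aW+\sum\alpha^\pm\Big(\frac{\rho^\pm}{\bar\rho^\pm}-1\Big)u^\pm,\qquad h^\pm=-\rho^\pm u^\pm\cdot\nabla u^\pm-(\rho^\pm-\bar\rho^\pm)\partial_tu^\pm .
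\]
Note that $S=(S_1,S_2)$ satisfies $|S|\lesssim(|a|+|\theta|)|U|$.

\subsection{Difficulties and strategies}
The main obstacle is the term $W\cdot\nabla\alpha$ in \eqref{eqp}. It forces a compression of the phases proportional to the slip, and this compression deforms the profile. A slip of size $1/t$ would produce an unbounded total deformation.

Our observation is that the same term also reduces the slip. Compression dissipates energy, so the inhomogeneity exerts a drag on the slip, although the model contains no drag law. In the plane a localized force $\mathbf D(t)$ induces near its support a velocity proportional to
\[
\int_0^t\frac{\mathbf D(s)}{1+t-s}\,ds .
\]
This kernel is not integrable, which is the Stokes paradox \cite{CF}. A slowly varying force thus produces a logarithmically large response, and even a weak drag eventually screens the slip. A gain of this kind is known for Schr\"odinger semigroups with positive potentials in $\R^2$ \cite{Mu} and for Stokes flow outside a planar obstacle \cite{DS}; see also \cite{EHL}. Here the obstacle is soft and has no prescribed drag. It is also moved and deformed by the flow, and it scatters sound. The proof has three steps.
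\begin{itemize}
\item Energy and dispersive estimates give the heat-like decay rates up to a small loss $t^{\delta}$. They show that $\mathsf d$, the derivative $\mathbf D'$ and the acoustic waves contribute only integrable errors.
\item A Liouville theorem for the stationary system shows that the local slip and the velocity gradients are bounded by $|\mathbf D|$, up to such errors. This is the only place where we use that $\alpha$ is not constant.
\item The local slip is also given by the convolution above. Inverting this Volterra equation yields $\mathbf D\in L^1(\R_+)$, and \eqref{eqz} then controls the profile.
\end{itemize}
The first step adapts familiar tools: the energy method of Matsumura--Nishida \cite{MN}, the effective velocities of Bresch--Desjardins \cite{BD} and Haspot \cite{Ha}, Hoff's estimates for time derivatives \cite{Ho}, and Schonbek's Fourier splitting \cite{Sch}.

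Section \ref{S2} fixes the notation. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S3} and \ref{S4}. Appendix \ref{SA} contains the linear lemmas.

\section{Preliminaries}\label{S2}

We write $\|\cdot\|$ for the norm of $L^2(\R^2)$. The $\dot\Delta_j$ are the homogeneous Littlewood--Paley blocks \cite{BCD}, $\Pi_\Lambda=\sum_{2^j\le\Lambda}\dot\Delta_j$, and $\|\psi\|_{\dot B^0_{\infty,1}}=\sum_j\|\dot\Delta_j\psi\|_{L^\infty}$. We fix
\[
\gamma=\frac1{100},\qquad q=\frac4\gamma,\qquad\frac1p=\frac12-\frac1q,\qquad\text{so that}\quad 1-\frac2p=\frac\gamma2,
\]
and use the norms
\[
\|\psi\|_\V=\|\psi\|_{L^p}+\|\nabla\psi\|_{H^2},\qquad\|\psi\|_{(y)}^2=\sum_{|\beta|\le3}\|\jp{x-y}^\gamma\partial^\beta\psi\|^2 .
\]
Then $H^3\subset\V\subset W^{1,\infty}$. By the Leibniz rule, bounded functions with gradient in $H^2$ are multipliers for $H^3$, $\V$ and $\|\cdot\|_{(y)}$.

For $B>2$, let $\mathcal K_B$ be the set of profiles $\alpha=\bar\alpha+a$ such that
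\[
B^{-1}\le\alpha\le1-B^{-1},\qquad\|a\|_{L^\infty}\ge B^{-1},\qquad\|\nabla a\|_{(0)}+\|\jp x^{\gamma/2}a\|_{L^q}\le B .
\]
For a pair of velocities put $\Phi[u]=\|\nabla u\|_\V+|W(0)|$.

\begin{lemma}\label{Lloc}
Let $\alpha\in\mathcal K_B$ and $L\ge1$. With constants depending on $B$,
\begin{gather}
|u^\pm(x)-u^\pm(0)|+|W(x)|\lesssim\jp x^{\gamma/2}\Phi[u],\label{morrey}\\
\|\jp x^{\gamma/4}f\|_{L^1}+\|f\|_{(0)}+\|W\otimes\nabla\alpha\|_{H^3}+\|aW\|_{W^{1,q}}\lesssim\Phi[u],\label{loc}\\
\|f\|_{L^1\cap H^2}+\|W\cdot\nabla\alpha\|_{H^3}\le C_L\big(\|\nabla u\|_{H^2(|x|<L)}+|W(0)|\big)+CL^{-\gamma/4}\Phi[u].\label{tail}
\end{gather}
\end{lemma}
\begin{proof}
The first bound is Morrey's inequality. Since $\jp x^{-3\gamma/4}\in L^q$, H\"older's inequality gives $\|\jp x^{\gamma/4}f\|_{L^1}\lesssim\|\nabla u\|_{L^p}\|\jp x^\gamma\nabla a\|$. The other terms in \eqref{loc} are bounded by \eqref{morrey} and the Leibniz rule. For the terms in \eqref{tail} the same estimates leave at least a factor $\jp x^{-\gamma/4}$ to spare, which we use on $|x|\ge L$.
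\end{proof}

\emph{Local solutions.} In the variables $(R^+,R^-,u)$, system \eqref{sys} consists of two transport equations and two strongly parabolic systems. It is a symmetric hyperbolic--parabolic composite system in the sense of Kawashima \cite[Chapter II]{Ka}. His local theorem applies to data in $H^n$, $n\ge3$, with values in a compact subset of the state space. It gives a unique solution in the class of Theorem \ref{T1}, on a time interval depending only on that compact set and on the $H^n$ norm.

\emph{Energy.} Let $\mathcal E^\pm=\frac12R^\pm|u^\pm|^2+R^\pm\int_{\bar\rho^\pm}^{\rho^\pm}(P^\pm(s)-\bar P)s^{-2}ds$. Then $\sum\mathcal E^\pm\sim|U|^2$, and
\begin{equation}\label{locen}
\sum\Big\{\partial_t\mathcal E^\pm+\dive\big(\mathcal E^\pm u^\pm+\alpha^\pm\theta u^\pm-\alpha^\pm\tau^\pm u^\pm\big)+\alpha^\pm\tau^\pm:\nabla u^\pm\Big\}=0 .
\end{equation}
We have $\tau^\pm(v):\nabla v\gtrsim|\tau^\pm(v)|^2$ pointwise, and $\int\tau^\pm(v):\nabla v\ge\mu^\pm\|\nabla v\|^2$. So, as long as $\alpha^\pm$ are bounded below and $\theta$ is small,
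\begin{equation}\label{energy}
\|U(t)\|^2+\int_s^t\|\nabla u\|^2\lesssim\|U(s)\|^2\qquad(s\le t).
\end{equation}
Multiplying \eqref{locen} by truncations of $\jp x^4$ and applying Gr\"onwall's lemma shows that $\jp x^2U\in L^\infty_{\rm loc}(L^2)$. By \eqref{winterp}, \eqref{eqa} and \eqref{eqp}, also $\jp x^{1/2}\partial_ta\in L^\infty_{\rm loc}(L^2)$. Hence the weighted norms used below are finite and continuous in time.

\section{Global existence: Proof of Theorem \ref{T1}}\label{S3}

It suffices to treat $\delta$ below a small numerical constant. We take $n\ge100\,\delta^{-2}$ and $m=n-1$. The notation $t^{b+}$ means $t^{b+C\delta}$, with $C$ a numerical constant independent of $\delta$ and $n$. Finitely many such exponents occur, and $\delta$ is chosen so small that all strict inequalities between them hold. Define
\[
\Phi(t)=\|\nabla u(t)\|_\V+|W(t,X(t))|,\qquad g(t)=\|u(t)\|_{W^{2,\infty}}+\|\nabla\theta(t)\|_{L^\infty},
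\]
and $\tilde\alpha(t)=\alpha(t,\cdot+X(t))$. We consider data satisfying \eqref{hyp}, with $\var=\|U_0\|$, and a solution on $[0,T)$ such that for all $t<T$
\begin{gather}
\|\tilde\alpha(t)-\alpha_0\|_{L^\infty}\le\frac1{2M},\qquad\|\nabla\zeta(t)\|_{(X(t))}\le\|\nabla\zeta(0)\|_{(0)}+1,\label{B1}\\
\|U(t)\|_{H^4}\le\eta_0,\qquad\|U(t)\|\le(1+t)^{-\frac12+\delta},\label{B2}\\
\int_0^t\Phi\le1,\qquad\int_0^tg\le\eta_0\log(2+t).\label{B3}
\end{gather}
Constants may depend on $M$, $\delta$, $n$ and the physical parameters, but not on $T$ or $\var$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\var$, uniformly in $t$, $T$ and the data.

\begin{proposition}\label{P}
There is $\eta_0\in(0,1)$ such that \eqref{B1}--\eqref{B3} imply, for all $t<T$,
\begin{gather*}
\int_0^t\big(\Phi+\|\partial_t\tilde\alpha\|_\V\big)=o(1),\qquad\|\nabla\zeta(t)\|_{(X(t))}\le\|\nabla\zeta(0)\|_{(0)}+o(1),\\
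\|U(t)\|_{H^4}+(1+t)^{\frac12-\delta}\|U(t)\|+\frac1{\log(2+t)}\int_0^tg=o(1).
\end{gather*}
\end{proposition}

The proof occupies Subsections \ref{ss1}--\ref{ss6}. By \eqref{B1} and \eqref{wsob}, $\tilde\alpha(t)\in\mathcal K_B$ for some $B=B(M)$. Thus Lemma \ref{Lloc} applies with origin at $X(t)$. In particular $\nabla\alpha$ is bounded in $H^3$. Also $U$ is bounded in $W^{2,\infty}$, $|X(t)|\le\log(2+t)$, and $|\partial_t\alpha|+|\partial_t\theta|\lesssim g$.

\subsection{High-order estimates}\label{ss1}
At the highest order we only need polynomial growth, with an exponent independent of $n$.

\begin{lemma}\label{Lhigh}
If $\eta_0$ is small enough, then $\|\jp xU(t)\|\lesssim1+t$ and
\[
Y(t):=1+\|\nabla\alpha\|_{H^m}+\|\theta\|_{H^{m+1}}+\|u\|_{H^m}\lesssim(1+t)^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{locen}, $\frac d{dt}\int\jp x^2\sum\mathcal E^\pm\lesssim\|\jp xU\|\,\|U\|_{H^1}$, which gives the first bound. For the second, put $Z=1+\|\theta\|_{H^m}+\|u\|_{H^{m+1}}$. Products, commutators and compositions are estimated by \eqref{moser}.

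\emph{Step 1: the dissipative components.} Let $v_\theta=\kappa^{-1}\sum\alpha^\pm k^\pm u^\pm$. For $|\beta|=m$, equations \eqref{equ} and \eqref{eqp} give
\begin{align*}
D^\pm\partial^\beta u^\pm+\frac1{\rho^\pm}\big(\nabla\partial^\beta\theta-\mathcal L^\pm\partial^\beta u^\pm\big)&=E^\pm,&\|E^\pm\|&\lesssim Z+gY,\\
(\partial_t+v_\theta\cdot\nabla)\partial^\beta\theta+\frac1\kappa\sum\alpha^\pm\dive\partial^\beta u^\pm&=E^0,&\|E^0\|&\lesssim\|u\|_{H^m}+gY .
\end{align*}
Here $\nabla^{m+1}\alpha$ occurs only multiplied by $W$ or $\nabla u$. Test with $R^\pm\partial^\beta u^\pm$ and $\kappa\,\partial^\beta\theta$. The coupling terms add up to $-\int\partial^\beta\theta\,\partial^\beta W\cdot\nabla\alpha$. Hence $\mathcal Z_1=\sum_{|\beta|=m}\int(\kappa|\partial^\beta\theta|^2+\sum R^\pm|\partial^\beta u^\pm|^2)$ satisfies
\[
\mathcal Z_1'+c\|\nabla^{m+1}u\|^2\lesssim Z\|u\|_{H^m}+gY\|U\|_{H^m}.
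\]
For $|\beta|=m-1$ we have
\[
\|\partial^\beta\partial_t\theta\|\lesssim\|u\|_{H^m}+gY,\qquad\|\partial^\beta\partial_tu^++(\rho^+)^{-1}\nabla\partial^\beta\theta\|\lesssim\|u\|_{H^{m+1}}+gY .
\]
Hence $\mathcal Z_2=\sum_{|\beta|=m-1}\int\partial^\beta u^+\cdot\nabla\partial^\beta\theta$ satisfies
\[
\mathcal Z_2'+c\|\nabla^m\theta\|^2\lesssim\|u\|_{H^{m+1}}^2+gY\|U\|_{H^m}.
\]
For small $\eta_1>0$, the functional $\mathcal Z=1+\int\sum\mathcal E^\pm+\mathcal Z_1+\eta_1\mathcal Z_2$ is equivalent to $1+\|U\|_{H^m}^2$. Interpolating $\|u\|_{H^m}$ between $Z$ and $\|u\|\le1$, we obtain $\mathcal Z'+cZ^2\lesssim(1+gY)\sqrt{\mathcal Z}$. Since $\sqrt{\mathcal Z}\lesssim Z$,
\begin{equation}\label{Zin}
(\sqrt{\mathcal Z})'+cZ\lesssim1+gY .
\end{equation}

\emph{Step 2: the highest derivatives of the masses.} Let $r^\pm=\log R^\pm$. Then $D^\pm r^\pm=-\dive u^\pm$ and $\nabla\theta=\sum(\alpha^\pm/\kappa)\nabla r^\pm$. The field $y^\pm=\nu^\pm\nabla r^\pm+\rho^\pm u^\pm$ solves
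\begin{gather*}
D^\pm y^\pm+\nabla\theta=\mu^\pm(\Delta-\nabla\dive)u^\pm+H^\pm,\\
H^\pm=f^\pm+u^\pm D^\pm\rho^\pm-\nu^\pm\sum_i\partial_ir^\pm\nabla u_i^\pm,\qquad\|H^\pm\|_{H^m}\lesssim Z+gY,
\end{gather*}
where $D^\pm\rho^\pm$ is computed from \eqref{eqp}. The first term on the right is divergence free. So for $|\beta|=m-1$, the function $z_\beta^\pm=\partial^\beta\dive y^\pm$ satisfies
\begin{equation}\label{zeq}
\|D^\pm z_\beta^\pm+\partial^\beta\Delta\theta\|\lesssim Z+gY .
\end{equation}
The formula for $\nabla\theta$ gives
\[
\sum\frac{\alpha^\pm}{\kappa\nu^\pm}z_\beta^\pm=\partial^\beta\Delta\theta+Q_\beta,\qquad
Q_\beta=\sum\Big(\frac{\alpha^\pm}{\kappa\nu^\pm}\partial^\beta\dive(\rho^\pm u^\pm)-\Big[\partial^\beta\dive,\frac{\alpha^\pm}\kappa\Big]\nabla r^\pm\Big).
\]
We have $\|\nabla Q_\beta\|\lesssim Y+Z$. One integration by parts therefore yields
\[
\Big|\int Q_\beta\,\partial^\beta\Delta\theta\Big|\lesssim\|\theta\|_{H^m}(Y+Z)\lesssim YZ .
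\]
Define $\mathcal Y=\mathcal Z+\sum_{|\beta|=m-1}\sum\int\frac{\alpha^\pm}{\kappa\nu^\pm}|z_\beta^\pm|^2$. Since $(\alpha,\theta)$ and $(r^+,r^-)$ are smooth functions of each other, $\mathcal Y\sim Y^2$. Test the expression in \eqref{zeq} with $\frac{\alpha^\pm}{\kappa\nu^\pm}z^\pm_\beta$ and drop the term $\|\partial^\beta\Delta\theta\|^2$, which has the good sign. This gives $(\sqrt{\mathcal Y})'\lesssim Z+gY$.

Adding a large multiple of \eqref{Zin}, we get a functional $\mathcal F\sim Y$ with $\mathcal F'\le C(1+g\mathcal F)$. By \eqref{B3}, $Y\lesssim(1+t)(2+t)^{C\eta_0}$. We choose $\eta_0\le1/C$.
\end{proof}

Let $\psi$ be one of $\nabla\alpha$, $\partial_t\alpha$, $U$, $\nabla U$, $\partial_tU$, $\nabla\partial_tU$. The equations give $\|\psi\|_{H^{n-4}}\lesssim Y$. Splitting frequencies at $(1+t)^{\delta^2/7}$, we obtain
\begin{equation}\label{interp}
\|\psi(t)\|_{H^6}\lesssim(1+t)^{\delta^2}\|\psi(t)\|_{H^{-1}}+(1+t)^{-10}.
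\end{equation}
In particular $\|U\|_{H^6}\lesssim1$. Since $\|U\|\lesssim\var$ by \eqref{energy}, interpolation gives
\begin{equation}\label{H4}
\|U(t)\|_{H^4}=o(1).
\end{equation}

\subsection{Decay of the dissipative components}
For a norm $E$ and $1\le t<T$, put
\[
[\psi]_{t,E}=\Big(\frac1t\int_{t/2}^t\|\psi(s)\|_E^2\,ds\Big)^{1/2}.
\]
We omit $E$ when it is $L^2$, or when $\psi$ depends only on time. Let
\[
G(t)=\|U\|_{L^\infty}+\|\nabla U\|_{H^6}+\|\partial_t(\alpha,U)\|_{H^6}.
\]

\begin{lemma}\label{Ldecay}
We have $G(t)\lesssim(1+t)^{-\frac12+2\delta}$ and, for $t\ge1$,
\begin{gather}
[\nabla U]_{t,H^6}\lesssim t^{-1+\delta+2\delta^2},\qquad[G]_t\lesssim t^{-1+2\delta},\label{dec1}\\
[\partial_tU]_{t,L^\infty}+[\nabla\partial_tU]_{t,H^6}\lesssim t^{-\frac32+}.\label{dec2}
\end{gather}
\end{lemma}
\begin{proof}
The equations give $\|\partial_t(\alpha,U)\|\lesssim\|U\|_{L^\infty}+\|\nabla U\|_{H^1}$. Hence, by \eqref{interp},
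\begin{equation}\label{Gby}
G\lesssim(1+t)^{\delta^2}\big(\|U\|_{L^\infty}+\|\nabla U\|_{H^1}\big)+(1+t)^{-10}.
\end{equation}
The pointwise bound for $G$ follows from \eqref{B2} and \eqref{interp}. It remains to consider large $t$.

\emph{Step 1: a linear estimate.} With $\ell=2+\delta^{-2}$, the Gagliardo--Nirenberg and Young inequalities give
\begin{equation}\label{GN}
\|\psi\|_{L^\ell}\lesssim t^{-\frac12}\|\psi\|+t^{\delta^2}\|\nabla\psi\|,\qquad\|\psi\|_{L^\infty}\lesssim\|\psi\|_{L^\ell}+\|\nabla\psi\|_{H^1}.
\end{equation}
Suppose that $V=(\pi,v^+,v^-)$ solves on $[t/2,t]$
\begin{equation}\label{lin}
\kappa\,\partial_t\pi+\dive\sum\alpha^\pm v^\pm=F^0,\qquad\rho^\pm\partial_tv^\pm+\nabla\pi-\frac1{\alpha^\pm}\dive\big(\alpha^\pm\tau^\pm(v^\pm)\big)=F^\pm .
\end{equation}
Put $\mathsf b=\|\nabla v\|+\|v\|_{L^\ell}+\|F\|$. Since $\nabla\alpha$, $\nabla\theta$ and $\partial_t\theta$ are bounded in $L^2\cap L^\infty$,
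\[
\|\partial_t\pi\|+\|\dive(\rho^+v^+)\|+\|\partial_t(\rho^+v^+)+\nabla\pi\|_{H^{-1}}\lesssim\mathsf b .
\]
Pairing $\partial_t(\rho^+v^+)+\nabla\pi$ with $(1-\Delta)^{-1}\nabla\pi$, we find
\[
\frac d{dt}\int\rho^+v^+\cdot(1-\Delta)^{-1}\nabla\pi+\frac12\|\nabla\pi\|_{H^{-1}}^2\lesssim\mathsf b^2 .
\]
Integration in time and \eqref{GN} give
\begin{equation}\label{hypo}
[\nabla\pi]_{t,H^{-1}}\lesssim t^{\delta^2}[\nabla v]_t+t^{-\frac12}\sup_{[t/2,t]}\|V\|+[F]_t .
\end{equation}

\emph{Step 2.} The vector $V=U$ solves \eqref{lin} with $\|F\|\lesssim\|u\|_{L^\infty}\|\nabla U\|\lesssim t^{-1/4}\|\nabla U\|$. By \eqref{energy} and \eqref{B2}, $[\nabla u]_t\lesssim t^{-1+\delta}$. So \eqref{hypo} and \eqref{interp} yield
\[
[\nabla U]_{t,H^6}\lesssim t^{-1+\delta+2\delta^2}+t^{-\frac14+\delta^2}[\nabla U]_t .
\]
The last term is absorbed for large $t$. Together with \eqref{Gby} and \eqref{GN}, this proves \eqref{dec1}.

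\emph{Step 3.} The vector $V=\partial_tU$ solves \eqref{lin} with
\begin{align*}
F^0&=-\partial_t\kappa\,\partial_t\theta-\partial_t\sum\alpha^\pm k^\pm u^\pm\cdot\nabla\theta-\dive(W\partial_t\alpha),\\
F^\pm&=-\partial_t\rho^\pm\,\partial_tu^\pm-\partial_t(\rho^\pm u^\pm\cdot\nabla u^\pm)+\tau^\pm(u^\pm)\nabla\partial_t\log\alpha^\pm .
\end{align*}
Thus $\|F\|\lesssim G^2$. Let $\mathcal V^2=\int(\kappa\pi^2+\sum R^\pm|v^\pm|^2)$, so that $\mathcal V\lesssim G$. Testing with $\pi$ and $\alpha^\pm v^\pm$ gives
\[
(\mathcal V^2)'+c\|\nabla v\|^2\lesssim G^2\mathcal V .
\]
Start from a time in $[t/4,t/2]$ at which $\mathcal V\lesssim[G]_{t/2}$. By \eqref{dec1} we get $\mathcal V\lesssim t^{-1+4\delta}$ on $[t/2,t]$, and then $[\nabla v]_t\lesssim t^{-3/2+}$. Moreover $[F]_t\lesssim[G]_t\sup_{[t/2,t]}G\lesssim t^{-3/2+}$. Now \eqref{dec2} follows from \eqref{hypo}, \eqref{interp} and \eqref{GN}.
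\end{proof}

By \eqref{dec1}, $\int_0^tG\lesssim(1+t)^{2\delta}$ and $\int_0^TG^{3/2}\lesssim1$. Consequently
\begin{equation}\label{aX}
\|a(t)\|\lesssim(1+t)^{2\delta},\qquad|X(t)-X(s)|\lesssim|t-s|^{1/3},
\end{equation}
and
\begin{equation}\label{Sb}
\|S(t)\|_{L^1}\lesssim(1+t)^{-\frac12+},\qquad\|S(t)\|\lesssim(1+t)^{0+}G(t).
\end{equation}

We call a function $\mathsf s(t)\ge0$ \emph{negligible} if $\int_0^T\mathsf s=o(1)$. On a fixed bounded time interval, every function to which we apply this notion is $o(1)$. This follows by interpolating $\|U\|\lesssim\var$ with Lemma \ref{Lhigh} and \eqref{winterp}. Summing over dyadic intervals, we see that it is enough to prove $\int_{t/2}^t\mathsf s\lesssim t^{-c}$ for some $c>0$.

\begin{lemma}\label{Lneg}
Let $b$ be a smooth function of $(\alpha,\theta)$. The following are negligible:
\begin{gather*}
\|\mathsf d\|_\V,\qquad\|bD^\pm\theta\|_\V,\qquad\|\nabla\mathsf d_0\|_{(X)},\qquad\|\nabla(bD^\pm\theta)\|_{(X)},\\
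\|e^\pm\|_{L^\infty},\qquad\Big|\frac d{dt}\int f^\pm dx\Big|,\qquad\|\jp{x-X}^{\gamma/4}h^\pm\|_{L^1}+\|h^\pm\| .
\end{gather*}
\end{lemma}
\begin{proof}
We have $[u\cdot\nabla U]_{t,H^4}\lesssim[G]_t\sup_{[t/2,t]}G\lesssim t^{-3/2+}$. With \eqref{dec2}, this gives
\begin{equation}\label{mat}
[\psi]_{t,L^\infty}+[\nabla\psi]_{t,H^3}\lesssim t^{-\frac32+}\qquad\text{for }\psi=e^\pm,\ bD^\pm\theta .
\end{equation}
Next, $|\frac d{dt}\int f^\pm|\lesssim\|\nabla\partial_tu\|+G^2$ and $\|h^\pm\|\lesssim G^2$. Also, by \eqref{B2} and Lemma \ref{Lhigh},
\[
\|\jp{x-X}^{\gamma/4}h^\pm\|_{L^1}\lesssim\|U\|^{1-\gamma/4}\|\jp{x-X}U\|^{\gamma/4}G\lesssim(1+t)^{-1/4}G .
\]
This settles the second line of the statement.

Now let $\psi$ be a component of $\mathsf d$, or $bD^\pm\theta$. Since $\|f\|_{L^1}\lesssim\|\nabla u\|$, Bernstein's inequality gives $\sup_j\|\dot\Delta_j\psi\|\lesssim G$. By \eqref{dsol} and \eqref{mat}, $[\nabla^2\psi]_{t,H^2}\lesssim t^{-3/2+}$. Split the frequencies at $\Lambda=t^{-1/8}$:
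\[
\|\psi\|_{L^p}\lesssim\Lambda^{\gamma/2}G+\Lambda^{-2}\|\nabla^2\psi\|,\qquad\|\nabla\psi\|_{H^3}\lesssim\Lambda G+\Lambda^{-1}\|\nabla^2\psi\|_{H^2}.
\]
Therefore $[\psi]_{t,L^p}\lesssim t^{-1-\gamma/16+}$ and $[\nabla\psi]_{t,H^3}\lesssim t^{-9/8+}$, and $\|\psi\|_\V$ is negligible.

Finally, \eqref{winterp} and Lemma \ref{Lhigh} give $\|\jp x^{1/2}U\|_{H^5}\lesssim t^{3/2}$. Express $e^\pm$ and $D^\pm\theta$ by \eqref{equ} and \eqref{eqp}, and use the weighted boundedness of $\Q$ from Lemma \ref{LA1}. For $\psi=\mathsf d_0$ and $\psi=bD^\pm\theta$ we get $\|\jp{x-X}^{1/2}\nabla\psi\|_{H^3}\lesssim t^3$. By H\"older's inequality,
\[
[\nabla\psi]_{t,(X)}\lesssim t^{-\frac98(1-2\gamma)+6\gamma+}.
\]
The exponent is less than $-1$.
\end{proof}

\subsection{Low-frequency estimates}
Here we use the dispersion of sound waves. Put $J=\Q\sum\bar\alpha^\pm u^\pm$ and $\bar\beta=\sum\bar\alpha^\pm/\bar\rho^\pm$.

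\begin{lemma}\label{Llow}
For all $t<T$,
\begin{equation}\label{low}
\|U(t)\|\lesssim(1+t)^{-\frac12+\frac34\delta},\qquad\int_0^t\|J\|_{\dot B^0_{\infty,1}}\le C\int_0^t\Phi+o(1).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1.} Fix $t\ge1$ and $\Lambda=t^{-1/2+\delta/2}$. Let $(\vartheta_1,\phi)$ solve, with zero data,
\[
\bar\kappa\,\partial_t\vartheta_1+\bar\beta\Delta\phi=-\dive S_1,\qquad\partial_t\phi+\vartheta_1=-S_2,
\]
and set $u_1^\pm=\nabla\phi/\bar\rho^\pm$. By \eqref{str2} and \eqref{Sb},
\[
\sup_{[0,t]}\|\Pi_\Lambda(\vartheta_1,u_1)\|\lesssim\Lambda^{7/4}\|S\|_{L^{4/3}(0,t;L^1)}\lesssim\Lambda^{7/4}t^{\frac14+}\lesssim\Lambda\,t^{-\frac18+}.
\]
The difference $(\vartheta-\vartheta_1,u-u_1)$ solves \eqref{cc} with right-hand sides $0$ and $f^\pm+h^\pm+\mathcal L^\pm u_1^\pm$. By \eqref{loc}, \eqref{B3} and Lemma \ref{Lneg}, $f+h$ is bounded in $L^1(0,t;L^1)$. The energy inequality for the constant coefficient system and Bernstein's inequality give
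\[
\sup_{[0,t]}\|\Pi_\Lambda(\vartheta-\vartheta_1,u-u_1)\|\lesssim\Lambda\|U_0\|_{L^1}+\Lambda\|f+h\|_{L^1(0,t;L^1)}+t\Lambda^2\sup_{[0,t]}\|\Pi_\Lambda u_1\|\lesssim\Lambda .
\]
Also $\|\Pi_\Lambda S_2\|\lesssim\Lambda\|S_2\|_{L^1}\lesssim\Lambda$. Hence $\|\Pi_\Lambda U\|\lesssim\Lambda$ on $[0,t]$. By \eqref{energy} and \eqref{dec1},
\[
\|U(t)\|\lesssim[U]_t\lesssim\Lambda+\Lambda^{-1}[\nabla U]_t\lesssim t^{-\frac12+\frac\delta2+2\delta^2}.
\]
This proves the first estimate.

\emph{Step 2.} Now take $\Lambda=t^{-1/2+1/25}$ and work on $[t/2,t]$. By \eqref{cc},
\[
J=-\bar\kappa\nabla\Delta^{-1}\partial_t\vartheta-\Q S_1 .
\]
We have $\|\partial_t\vartheta\|_{L^\infty}\lesssim\|\partial_t\theta\|_{L^\infty}+G^2$. By \eqref{loc}, $\|S_1\|_{\dot B^0_{\infty,1}}\lesssim\|S_1\|_{W^{1,q}}\lesssim\Phi+t^{-1/2+}G$. So Lemma \ref{Ldecay} gives
\[
\int_{t/2}^t\sum_{2^j>\Lambda}\|\dot\Delta_jJ\|_{L^\infty}\lesssim\int_{t/2}^t\Phi+\Lambda^{-1}t^{-\frac12+}\lesssim\int_{t/2}^t\Phi+t^{-\frac1{25}+}.
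\]
For the remaining frequencies, note that $(\vartheta,J)$ solves the acoustic system \eqref{ac} with
\[
F_0=-\dive S_1,\qquad F_1=\sum\frac{\bar\alpha^\pm}{\bar\rho^\pm}\big(\mathcal L^\pm u^\pm+f^\pm+h^\pm-\nabla S_2\big).
\]
For $2^j\le\Lambda$, by \eqref{Sb},
\[
\|\dot\Delta_jF\|\lesssim\Lambda\big(\|S\|+\|\nabla u\|+\|f+h\|_{L^1}\big)\lesssim\Lambda\,t^{0+}G .
\]
Also $\|(\vartheta,J)(t/2)\|\lesssim\Lambda$. Thus \eqref{str1} and H\"older's inequality in time yield
\[
\int_{t/2}^t\sum_{2^j\le\Lambda}\|\dot\Delta_jJ\|_{L^\infty}\lesssim t^{\frac34+}\Lambda^{\frac74}\lesssim t^{-\frac1{20}+}.
\]
On bounded time intervals, $\|J\|_{\dot B^0_{\infty,1}}\lesssim\|u\|_{H^2}=o(1)$. Summing over dyadic intervals completes the proof.
\end{proof}

Since also $\|U\|\lesssim\var$, the first estimate in \eqref{low} implies
\begin{equation}\label{L2close}
(1+t)^{\frac12-\delta}\|U(t)\|=o(1).
\end{equation}

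\subsection{The stationary estimate}
With the constants in \eqref{const}, define the net drag
\[
\mathbf D=\frac1{\hat\mu^+}\int f^+dx-\frac1{\hat\mu^-}\int f^-dx\in\R^2 .
\]
The next lemma does not involve time. It says that the phases cannot slip past a non-constant profile without a net force.

\begin{lemma}\label{Lstat}
There is $C=C(B)$ such that, for all $\alpha\in\mathcal K_B$ and all $u$ with $\Phi[u]<\infty$,
\[
\Phi[u]\le C\big(|\mathbf D|+\|\mathsf d\|_\V\big).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: an elliptic estimate.} By \eqref{defd}, the quantities
\[
\curl u^\pm,\qquad\nu^+\dive u^+-\nu^-\dive u^-,\qquad\alpha^+\dive u^++\alpha^-\dive u^-
\]
are linear combinations of $\mathsf d$, $\nabla\Delta^{-1}f$ and $W\cdot\nabla\alpha$. The last two quantities determine $\dive u^\pm$, because $\nu^+\alpha^-+\nu^-\alpha^+$ is bounded below. The Hardy--Littlewood--Sobolev inequality gives $\|\nabla\Delta^{-1}f\|_\V\lesssim\|f\|_{L^1\cap H^2}$. By the div--curl estimate and \eqref{tail}, with $L$ large and fixed,
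\begin{equation}\label{ell}
\Phi[u]\lesssim\|\mathsf d\|_\V+\|\nabla u\|_{H^2(|x|<L)}+|W(0)| .
\end{equation}

\emph{Step 2: a Liouville theorem.} We claim that $\mathsf d=0$ and $\mathbf D=0$ imply $\Phi[u]=0$. Since $\mathsf d_0=0$, the function
\[
\pi=\nu^\pm\dive u^\pm+\Delta^{-1}\dive f^\pm\in L^p
\]
is the same for both phases. Since $\mathsf d^\pm=0$, we have $\mathcal L^\pm u^\pm+f^\pm=\nabla\pi$. Thus
\begin{equation}\label{stat}
\dive(\tau^\pm-\pi\,\mathrm{Id})=-f^\pm,\qquad\dive(\alpha^\pm\tau^\pm)=\alpha^\pm\nabla\pi,\qquad\dive\sum\alpha^\pm u^\pm=0 .
\end{equation}
Summing the second equations gives $\dive(\sum\alpha^\pm\tau^\pm-\pi\,\mathrm{Id})=0$. Comparing with the first equations, we obtain
\[
\sum\bar\alpha^\pm f^\pm=\dive\big(a(\tau^+-\tau^-)\big).
\]
Test this with a standard cut-off $\chi(x/L)$. The right-hand side is bounded by $C\|\nabla u\|_{L^p}\|a\|_{L^q(|x|\ge L)}$, which tends to $0$. Hence $\sum\bar\alpha^\pm\int f^\pm=0$. Together with $\mathbf D=0$, this gives $\int f^+=\int f^-=0$.

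By \eqref{loc}, the Fourier transform of $f$ is therefore $O(|\xi|^{\gamma/4})$, and so $\nabla\Delta^{-1}f\in L^2$. The linear relations of Step 1 now show that $\nabla u$ and $\pi$ belong to $L^2$. By Hardy's inequality, $u/(|x|\log|x|)\in L^2(|x|>2)$. Choose cut-offs $\chi_L$ that equal $1$ on $|x|\le L$, vanish on $|x|\ge L^2$, and satisfy $|\nabla\chi_L|\lesssim1/(|x|\log|x|)$. Then $\|u\nabla\chi_L\|\to0$. Test the second equations in \eqref{stat} with $\chi_Lu^\pm$, sum, and use the third equation. In the limit,
\[
\sum\int\alpha^\pm\tau^\pm:\nabla u^\pm\,dx=0 .
\]
So $u^+$ and $u^-$ are constant, and $\mathsf d_1=0$ becomes $W\cdot\nabla a=0$. If $W\ne0$, then $a$ is constant along a family of parallel lines. As $a\in L^q$, this forces $a=0$, which is excluded in $\mathcal K_B$. Hence $W=0$, and the claim follows.

\emph{Step 3: compactness.} Suppose the lemma is false. Then there are $\alpha_k\in\mathcal K_B$ and $u_k$ with $\Phi[u_k]=1$ for which $\mathbf D$ and $\mathsf d$ tend to $0$. Subtracting a common constant from both velocities, we may assume $u_k^+(0)=0$. Along a subsequence, $u_k\to u$ and $\alpha_k\to\alpha$ in $H^3_{\rm loc}$. Since $|a_k(x)|\lesssim\jp x^{-\gamma/2}$, the convergence of $\alpha_k$ is uniform, and $\alpha\in\mathcal K_B$. By the weighted bounds in \eqref{loc}, the forces $f_k$ converge to $f$ in $L^1\cap L^2$. So the limit satisfies $\mathsf d=0$ and $\mathbf D=0$, and $u=0$ by Step 2. But then \eqref{ell} gives $\Phi[u_k]\to0$, a contradiction.
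\end{proof}

\subsection{Time integrability of the slip}
Let $K(t)=1/(1+t)$, and let $*$ denote convolution on $[0,t]$. Define $\R^2$-valued measures on $[0,T)$ by
\begin{equation}\label{meas}
\mathbf F^\pm=\Big(\bar\rho^\pm\int u_0^\pm dx\Big)\mathrm{Dir}_0+\Big(\int(f^\pm+h^\pm)\,dx\Big)dt,
\end{equation}
where $\mathrm{Dir}_0$ is the Dirac mass at $t=0$.

\begin{lemma}\label{Lrep}
We have
\begin{equation}\label{rep}
8\pi\,u^\pm(t,X(t))=K*\Big(\frac{\mathbf F^\pm}{\hat\mu^\pm}-\frac{\bar\alpha^+\mathbf F^++\bar\alpha^-\mathbf F^-}{\bar\nu}\Big)(t)+\mathbf E^\pm(t),
\end{equation}
where
\begin{equation}\label{repb}
\int_0^t|\mathbf E^\pm|+\frac1{\log(2+t)}\int_0^t\|u\|_{L^\infty}\le C\int_0^t\Phi+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Let $I=\Q(\bar\rho^+u^+-\bar\rho^-u^-)$ and $\varrho=\bar\alpha^+\bar\rho^-+\bar\alpha^-\bar\rho^+$. Then
\begin{equation}\label{dec}
u^\pm=\mathbb Pu^\pm\pm\frac{\bar\alpha^\mp}\varrho I+\frac{\bar\rho^\mp}\varrho J .
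\end{equation}
The pressure does not enter the equations for $\mathbb Pu^\pm$ and $I$. By \eqref{cc},
\begin{align*}
\bar\rho^\pm\partial_t\mathbb Pu^\pm-\mu^\pm\Delta\mathbb Pu^\pm&=\mathbb P(f^\pm+h^\pm),\\
\partial_tI-\frac{\bar\nu}\varrho\Delta I&=\Q(f^++h^+-f^--h^-)+\frac{\nu^+\bar\rho^--\nu^-\bar\rho^+}\varrho\Delta J .
\end{align*}
By \eqref{maxreg} and \eqref{low}, both $J$ and the contribution of $\Delta J$ to $I$ are bounded in $L^1(0,t;L^\infty)$ by $C\int_0^t\Phi+o(1)$.

To the other terms we apply Lemma \ref{Lheat}, which is possible by \eqref{aX}. The number $\mathsf n$ in that lemma is at most $C\int_0^t\Phi+o(1)$. This follows from \eqref{loc}, Lemma \ref{Lneg} and $\|\jp x^{\gamma/4}u_0\|_{L^1}=o(1)$. The leading part of $8\pi u^\pm(t,X(t))$ is the convolution of $K$ with
\[
\frac{\mathbf F^\pm}{\mu^\pm}\pm\frac{\bar\alpha^\mp}{\bar\nu}(\mathbf F^+-\mathbf F^-),
\]
which is the measure in \eqref{rep}.
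\end{proof}

\begin{lemma}\label{Lint}
We have $\int_0^t\Phi=o(1)$ and $\int_0^tg=o(1)\log(2+t)$.
\end{lemma}
\begin{proof}
Subtracting the two identities \eqref{rep} gives the Volterra equation
\[
K*(\mathbf D+\mathbf m)=8\pi\,W(t,X(t))-\mathbf E^++\mathbf E^- .
\]
The measure $\mathbf m$ collects the contributions of $u_0^\pm$ and $h^\pm$, and its total variation is $o(1)$. The right-hand side is bounded in $L^1(0,t)$ by $C\int_0^t\Phi+o(1)$. By \eqref{H4} and Lemma \ref{Lneg}, $|\mathbf D(0)|+\int_0^t|\mathbf D'|=o(1)$. So Lemma \ref{Lvolt} gives, for every $A\ge1$,
\[
\int_0^t|\mathbf D|\le\frac CA\int_0^t\Phi+C_A\,o(1),
\]
with $C$ independent of $A$. On the other hand, Lemma \ref{Lstat} applied to $\tilde\alpha(t)$ and Lemma \ref{Lneg} give
\[
\int_0^t\Phi\le C\int_0^t|\mathbf D|+o(1).
\]
Fixing $A$ large proves the first claim. By \eqref{equ}, $g\lesssim\|u\|_{L^\infty}+\Phi+\|e^+\|_{L^\infty}$. The second claim now follows from \eqref{repb} and Lemma \ref{Lneg}.
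\end{proof}

\subsection{The non-dissipative component}\label{ss6}

\begin{lemma}\label{Lprof}
We have $\int_0^t\|\partial_t\tilde\alpha\|_\V=o(1)$ and $\|\nabla\zeta(t)\|_{(X(t))}\le\|\nabla\zeta(0)\|_{(0)}+o(1)$.
\end{lemma}
\begin{proof}
By \eqref{eqa}, $\partial_t\tilde\alpha$ is a translate of
\[
-(u^+-X')\cdot\nabla\alpha-\alpha\dive u^+-\alpha k^+D^+\theta .
\]
By \eqref{morrey} and the Leibniz rule, the first two terms are $O(\Phi)$ in $\V$. The third is negligible. So the first claim follows from Lemma \ref{Lint}.

Differentiating \eqref{eqz} and using the definition of $\mathsf d_0$, we obtain
\[
(\partial_t+v_*\cdot\nabla)\nabla\zeta=-\sum_i\partial_i\zeta\,\nabla v_{*,i}+\Q(f^+-f^-)-\nabla\mathsf d_0-\nabla\big(\nu^+k^+D^+\theta-\nu^-k^-D^-\theta\big).
\]
By Lemma \ref{Lloc}, $\|\nabla v_*\|_\V\lesssim\Phi$ and $|v_*-X'|\lesssim\jp{x-X}^{\gamma/2}\Phi$. Hence the weight $\omega=\jp{x-X(t)}^\gamma$ satisfies $|(\partial_t+v_*\cdot\nabla)\omega|\lesssim\Phi\,\omega$. Apply $\partial^\beta$ with $|\beta|\le3$ and test with $\omega^2\partial^\beta\nabla\zeta$. In the norm $\|\cdot\|_{(X)}$, the commutators and the first term on the right are bounded by $C\|\nabla v_*\|_\V\|\nabla\zeta\|_{(X)}\lesssim\Phi$. By Lemma \ref{LA1} and \eqref{loc}, $\|\Q f\|_{(X)}\lesssim\Phi$. The remaining terms are negligible by Lemma \ref{Lneg}. Thus
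\[
\frac d{dt}\|\nabla\zeta\|_{(X)}\le C\Phi+\mathsf s
\]
with $\mathsf s$ negligible, and Lemma \ref{Lint} concludes the proof.
\end{proof}

Proposition \ref{P} follows from \eqref{H4}, \eqref{L2close} and Lemmas \ref{Lint} and \ref{Lprof}.

\subsection{Global existence and uniqueness}
Let $T_*$ be the lifespan of the unique local solution. For small $\var$, the inequalities \eqref{B1}--\eqref{B3} are strict at $t=0$, and all quantities in them are continuous in time. Proposition \ref{P} strictly improves each of them once $\var\le\var_0$. So they hold on $[0,T_*)$.

Suppose that $T_*<\infty$. By \eqref{B1} and \eqref{B2}, the solution takes values in a compact subset of the state space. By Lemma \ref{Lhigh} and \eqref{aX}, $(a,\theta)$ is bounded in $H^n$ and $u$ is bounded in $H^{n-1}$. The $H^n$ energy estimate for the parabolic equations \eqref{equ} then gives $\frac d{dt}\|u\|_{H^n}^2\le C(T_*)(1+\|u\|_{H^n}^2)$. So the solution extends beyond $T_*$, a contradiction.

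The solution is therefore global. Decreasing $\var_0$, we obtain \eqref{stab} and \eqref{slip} from Proposition \ref{P}. Since $\partial_t\tilde\alpha\in L^1(\R_+;\V)$, the profile $\tilde\alpha(t)$ converges in $W^{1,\infty}$. By \eqref{hyp} and \eqref{B1}, the limit tends to $\bar\alpha$ at infinity and satisfies $\|\alpha_\infty-\bar\alpha\|_{L^\infty}\ge1/(2M)$. So it is not constant, and Theorem \ref{T1} is proved. \qed

\section{Time asymptotics: Proof of Theorem \ref{T2}}\label{S4}

By \eqref{loc} and Lemmas \ref{Lneg} and \ref{Lint}, the measures \eqref{meas} are finite on $[0,\infty)$. Let $\mathbf m^\pm=\mathbf F^\pm([0,\infty))$.

Recall that $U(t)\in L^1$ for each $t$. Integrating the second equation of \eqref{cc} in space and time gives $\bar\rho^\pm\int u^\pm(t)\,dx=\mathbf F^\pm([0,t])$. By \eqref{aX} and \eqref{B2},
\[
\int|R^\pm-\bar\alpha^\pm\bar\rho^\pm|\,|u^\pm|\,dx\lesssim(\|a\|+\|\theta\|)\|u\|\to0 .
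\]
Therefore
\begin{equation}\label{mom}
\lim_{t\to\infty}\int R^\pm u^\pm dx=\bar\alpha^\pm\mathbf m^\pm .
\end{equation}
The sum of the two momentum equations in \eqref{sys} is a conservation law, so
\begin{equation}\label{tot}
\bar\alpha^+\mathbf m^++\bar\alpha^-\mathbf m^-=\mathbf M .
\end{equation}

For a finite measure $\mathbf F$ on $[0,\infty)$, dominated convergence gives
\[
\frac1{\log t}\int_0^tK*\mathbf F\,ds=\int_{[0,t]}\frac{\log(1+t-s)}{\log t}\,d\mathbf F(s)\longrightarrow\mathbf F([0,\infty)).
\]
Integrate \eqref{rep} in time. Since $\mathbf E^\pm\in L^1(\R_+)$, we obtain with \eqref{tot}
\begin{equation}\label{avg}
\lim_{t\to\infty}\frac{8\pi}{\log t}\int_0^tu^\pm(s,X(s))\,ds=\frac{\mathbf m^\pm}{\hat\mu^\pm}-\frac{\mathbf M}{\bar\nu}.
\end{equation}
By \eqref{slip}, the two limits coincide. Hence $\mathbf m^+/\hat\mu^+=\mathbf m^-/\hat\mu^-$, and by \eqref{tot} the common value is $\mathbf M/\hat\mu$. Substituting this in \eqref{mom}, and in \eqref{avg} with the sign $+$, proves \eqref{laws}. \qed

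\appendix
\section{Technical lemmas}\label{SA}

We use the Moser inequalities
\begin{equation}\label{moser}
\begin{gathered}
\|\nabla^i\psi_1\,\nabla^j\psi_2\|\lesssim\|\psi_1\|_{L^\infty}\|\nabla^{i+j}\psi_2\|+\|\psi_2\|_{L^\infty}\|\nabla^{i+j}\psi_1\|,\\
\|\nabla^jb(\psi)\|\le C(b,\|\psi\|_{L^\infty})\|\nabla^j\psi\|\qquad(j\ge1,\ b\text{ smooth}),
\end{gathered}
\end{equation}
together with the commutator estimates that follow from them by the Leibniz rule.

\begin{lemma}\label{LA1}
The operator $\Q$ is bounded on $L^2(\jp{x-y}^{2s}dx)$ for $0\le s<1$, uniformly in $y$. For $s\ge0$, $k\in\mathbb N$ and $a\in H^1$,
\begin{gather}
\|\jp x^{s/2}\psi\|_{H^k}^2\lesssim\|\jp x^s\psi\|\,\|\psi\|_{H^{2k}},\label{winterp}\\
\|\jp x^{\gamma/2}a\|_{L^q}\lesssim\|\jp x^\gamma\nabla a\| .\label{wsob}
\end{gather}
\end{lemma}
\begin{proof}
The first statement holds because these weights lie in the Muckenhoupt class $A_2$; see \cite[Chapter V]{St}. For \eqref{winterp}, move all derivatives in $\int\jp x^s|\partial^\beta\psi|^2$ off one factor. The inequality $\dive(x\jp x^{2\gamma-2})\ge2\gamma\jp x^{2\gamma-2}$ gives the Hardy inequality $\|\jp x^{\gamma-1}a\|\lesssim\|\jp x^\gamma\nabla a\|$. The rescaled embedding $H^1\subset L^q$, applied on the unit disc and on dyadic annuli, then gives \eqref{wsob}.
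\end{proof}

\begin{lemma}
Let $(\vartheta,J)$, with $J=\Q J$, solve on an interval $[t_0,t_1]$
\begin{equation}\label{ac}
\bar\kappa\,\partial_t\vartheta+\dive J=F_0,\qquad\partial_tJ+\bar\beta\nabla\vartheta=\Q F_1 .
\end{equation}
Then
\begin{align}
\|\dot\Delta_j(\vartheta,J)\|_{L^4_tL^\infty_x}&\lesssim2^{\frac34j}\big(\|\dot\Delta_j(\vartheta,J)(t_0)\|+\|\dot\Delta_jF\|_{L^1_tL^2_x}\big),\label{str1}\\
\|\dot\Delta_j(\vartheta,J)\|_{L^\infty_tL^2_x}&\lesssim\|\dot\Delta_j(\vartheta,J)(t_0)\|+2^{\frac34j}\|\dot\Delta_jF\|_{L^{4/3}_tL^1_x}.\label{str2}
\end{align}
\end{lemma}
\begin{proof}
The system diagonalizes into two half-wave equations. In the plane, $\|e^{it|D|}\dot\Delta_j\|_{L^1\to L^\infty}\lesssim2^{3j/2}|t|^{-1/2}$; see \cite[Chapter 8]{BCD}. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality in time give the frequency-localized $L^2\to L^4_tL^\infty_x$ estimate and its dual. Duhamel's formula concludes.
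\end{proof}

For $b>0$ one has $\|e^{bt\Delta}\dot\Delta_j\psi\|_{L^\infty}\lesssim e^{-c4^jt}\|\dot\Delta_j\psi\|_{L^\infty}$ \cite[Lemma 2.4]{BCD}. Hence
\begin{equation}\label{maxreg}
\int_0^t\Big\|\int_0^se^{b(s-s')\Delta}\Delta\psi(s')\,ds'\Big\|_{L^\infty}ds\lesssim\int_0^t\|\psi\|_{\dot B^0_{\infty,1}}ds .
\end{equation}

\begin{lemma}\label{Lheat}
Let $\mathbb T\in\{\mathbb P,\Q\}$ and $b>0$. Suppose that $X(0)=0$ and $|X(s)-X(s')|\lesssim|s-s'|^{1/3}$. Let $w$ solve $\partial_tw-b\Delta w=\mathbb TF$ with $w(0)=\mathbb Tw_0$. Put $\mathbf w=(\int w_0\,dx)\mathrm{Dir}_0+(\int F\,dx)\,ds$ and
\[
\mathsf n=\|\jp x^{\gamma/4}w_0\|_{L^1}+\|w_0\|+\int_0^t\big(\|\jp{x-X(s)}^{\gamma/4}F\|_{L^1}+\|F\|\big)\,ds .
\]
Then
\[
\int_0^t\Big|w(s,X(s))-\frac{K*\mathbf w(s)}{8\pi b}\Big|\,ds\lesssim\mathsf n,\qquad\int_0^t\|w\|_{L^\infty}\,ds\lesssim\mathsf n\log(2+t).
\]
\end{lemma}
\begin{proof}
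The symbol of $\mathbb T$ has mean $\frac12\mathrm{Id}$ on circles. So the kernel $\Gamma(\sigma,z)$ of $e^{b\sigma\Delta}\mathbb T$ satisfies
\[
\Gamma(\sigma,0)=\frac{\mathrm{Id}}{8\pi b\sigma},\qquad|\Gamma|\lesssim\sigma^{-1},\qquad|\nabla\Gamma|\lesssim\sigma^{-3/2},\qquad\|\Gamma(\sigma)\|\lesssim\sigma^{-1/2}.
\]
In Duhamel's formula, time lags $\sigma\le1$ are controlled by the last bound. For $\sigma\ge1$, the bound $|\Gamma|\lesssim\sigma^{-1}$ gives the second estimate. Moreover $|\Gamma(\sigma,z)-\Gamma(\sigma,0)|\lesssim\sigma^{-1-\gamma/8}|z|^{\gamma/4}$, and therefore
\[
\Big|\Gamma\big(\sigma,X(s+\sigma)-y\big)-\frac{K(\sigma)}{8\pi b}\mathrm{Id}\Big|\lesssim\sigma^{-1-\gamma/24}\jp{y-X(s)}^{\gamma/4}.
\]
This is integrable in $\sigma\ge1$, which gives the first estimate.
\end{proof}

The last lemma expresses the Stokes paradox: since $K$ is not integrable, its inverse is arbitrarily small on slowly varying functions. The positivity of the resolvent used in the proof is classical \cite[Chapter 5]{GLS}, and we include the short argument.

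\begin{lemma}\label{Lvolt}
For each $A\ge1$ there is a constant $C_A$ with the following property. Let $t>0$, let $\mathbf D\in W^{1,1}(0,t)$, and let $\mathbf m$ be a measure on $[0,t]$ with total variation $|\mathbf m|$. If $K*(\mathbf D+\mathbf m)=\mathbf E$ on $(0,t)$, then, with norms taken on $(0,t)$,
\[
\|\mathbf D\|_{L^1}\le\frac4A\|\mathbf E\|_{L^1}+2|\mathbf m|+C_A\big(|\mathbf D(0)|+\|\mathbf D'\|_{L^1}\big).
\]
\end{lemma}
\begin{proof}
Let $\varphi$ be the smooth solution of $A\varphi+K*\varphi=K$ on $[0,\infty)$. The function $y(s)=(1+s)\varphi(s)$ satisfies $y(0)=1/A$ and
\[
Ay'(s)=-y(s)+\int_0^s\frac{\sigma\,\varphi(\sigma)}{(1+s-\sigma)^2}\,d\sigma .
\]
As long as $\varphi\ge0$, we have $Ay'\ge-y$. So $y$ never vanishes, and $0<\varphi\le K/A$. The Laplace transforms satisfy $\hat\varphi=\hat K/(A+\hat K)$, and $\hat K\to\infty$ at the origin. Hence $\int_0^\infty\varphi=1$.

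Since $A\varphi=K-\varphi*K$, we have $A\,\varphi*(\mathbf D+\mathbf m)=\mathbf E-\varphi*\mathbf E$. Thus
\[
\|\varphi*\mathbf D\|_{L^1}\le\frac2A\|\mathbf E\|_{L^1}+|\mathbf m| .
\]
Choose $s_A$ with $\int_{s_A}^\infty\varphi\le\frac14$, and extend $\mathbf D$ by zero to negative times. Then
\[
\|\mathbf D-\varphi*\mathbf D\|_{L^1}\le\int_0^\infty\varphi(s)\|\mathbf D-\mathbf D(\cdot-s)\|_{L^1}\,ds\le s_A\big(|\mathbf D(0)|+\|\mathbf D'\|_{L^1}\big)+\frac12\|\mathbf D\|_{L^1}.
\]
Adding the two inequalities proves the lemma with $C_A=2s_A$.
\end{proof}

\end{document}
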